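\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PSPACE}{\textsc{pspace}}
\newcommand{\EXPTIME}{\textsc{exptime}}
\newcommand{\EXPSPACE}{\textsc{expspace}}
\newcommand{\TWOEXP}{\textsc{2exptime}}
\newcommand{\brd}{\mathfrak{b}}
\newcommand{\ev}{\mathsf{F}\,}
\newcommand{\alw}{\mathsf{G}\,}
\newcommand{\goal}{\mathit{goal}}
\newcommand{\bad}{\mathit{bad}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\dur}{\mathit{dur}}
\newcommand{\out}{\mathit{out}}
\newcommand{\sweep}{\mathit{sweep}}
\newcommand{\ctl}{\mathtt{ctl}}
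\newcommand{\sig}{\mathtt{sig}}
\newcommand{\cell}{\mathtt{cell}}
\newcommand{\wait}{\mathtt{wait}}
\newcommand{\fresh}{\mathtt{fresh}}
\newcommand{\sink}{\mathtt{sink}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\turn}{\mathsf{turn}}
\newcommand{\restart}{\mathsf{restart}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\TM}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1.}}

\begin{document}

\title[Tight Bounds for Timed Networks and Symmetric Broadcast]{Tight Bounds for Parameterized Model-checking of Discrete-Timed Networks and Symmetric-Broadcast Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complexity of parameterized model-checking for networks of identical anonymous processes, without a controller, that interact by rendezvous and by either symmetric broadcast (RB-systems) or discrete-time clocks.

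Aminof, Rubin, Spegni and Zuleger placed the liveness problem for RB-systems between \PSPACE{} and \EXPTIME{}, and asked whether the upper bound is tight. We prove that it is. The problem is \EXPTIME-complete, already for pairwise rendezvous and the fixed specification ``eventually \emph{goal}''. The proof stores an exponentially long tape in the proportions of processes that occupy polynomially many states. A covariance inequality shows that such a tape cannot be misread.

For timed networks, liveness is \EXPTIME-complete if the number of clocks is fixed and constants are written in unary. If either restriction is dropped, liveness is \TWOEXP-complete and safety is \EXPSPACE-complete. The safety lower bound also holds in dense time.
\end{abstract}

\maketitle

\section{Introduction}

We study the parameterized model-checking problem (PMCP) for systems made of arbitrarily many copies of one process, none of which is distinguished as a controller. The problem is to decide whether the behavior of a process meets a specification in systems of every size. In a \emph{discrete-timed network}, the processes synchronize by rendezvous and carry integer-valued clocks. In an \emph{RB-system}, the clocks are replaced by a \emph{symmetric broadcast}: a step without a sender in which every process moves.

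Aminof, Rubin, Spegni and Zuleger~\cite{ARSZ25} proved that the PMCP for RB-systems is \PSPACE-complete for specifications of finite executions (\emph{safety}). For specifications of infinite executions (\emph{liveness}) they proved that it is \PSPACE-hard and in \EXPTIME{}. They left open whether the latter upper bound is tight, and also what happens to timed networks when constants are written in binary. We answer both questions. In more detail:
\begin{enumerate}
\item For RB-systems, the PMCP for liveness is \EXPTIME-complete, even for a fixed specification. The same holds for timed networks with a fixed number of clocks and unary constants.
\item For timed networks with binary constants, the PMCP is \TWOEXP-complete for liveness and \EXPSPACE-complete for safety. One clock suffices for hardness.
\item The same two bounds hold when the number of clocks is part of the input, even if all constants are $0$ or $1$.
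\end{enumerate}
The upper bounds follow from~\cite{ARSZ25}; our contribution is the lower bounds.

Item (3) also shows that one statement of~\cite{ARSZ25} needs an additional hypothesis. The translation from timed networks with unary constants to RB-systems is said there to take polynomial time. This is true for a fixed number of clocks, and false in general (Remark~\ref{rem:clocks}).

\subsection{Techniques}

The algorithm of~\cite{ARSZ25} solves linear programs that are exponentially long but only polynomially wide. They have one block for each broadcast on a cycle, and neighboring blocks share only the numbers of processes in each state. Hence the hardness of general linear programming does not transfer directly. A reduction has to pass an exponentially long tape through polynomially many numbers. Moreover, runs can be superposed, so no process can check that the others have made the same nondeterministic choice as itself.

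We give every process a \emph{register} that holds two letters. To write a letter $b$, each of the two entries is replaced by $b$ with probability $3/4$, independently. No actual randomness is needed, since sixteen processes in the same state can share out the sixteen outcomes. After a word has been written, the distribution of the register over the population determines that word. To read, the processes run the writing step backwards, guessing the letter.

Different processes may guess different letters. The key lemma (Lemma~\ref{lem:decoding}) says that they cannot get away with it. Writing a word leaves the two entries independent, whereas any disagreement about a letter creates a positive covariance that later steps never cancel. So, if the population manages to empty its registers, then every guess was correct. With two registers per process we obtain a machine that sweeps back and forth over its tape.

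Two further ingredients complete the reduction. A \emph{scheduler}, all of whose copies necessarily agree, announces when a sweep ends and when the computation restarts. A process that fails to take part in the announced step is discarded. This can happen only finitely often in a run, so some repetition of the computation is exact.

\subsection{Related Work}

German and Sistla~\cite{GS92} showed that, for untimed rendezvous without a controller, the PMCP can be solved in time polynomial in the process. Discrete-timed networks with a controller and several clocks were studied in~\cite{ADM04}. Decidability of liveness without a controller first appeared in~\cite{ARZS15}, together with an \EXPSPACE{} upper bound for safety of timed networks, and was developed in~\cite{ARSZ25}. To our knowledge, \PSPACE{} was the best lower bound known for each of the problems listed above.

For dense time without a controller, Abdulla et al.~\cite{AACMT18} proved that safety is \PSPACE-complete for one clock and unary constants. They also noted that the \EXPSPACE{} bound of~\cite{ARZS15} came without a matching lower bound. Andr\'e et al.~\cite{AJKS25} proved that location reachability with several dense-time clocks is in \EXPSPACE{}, and left lower bounds for future work. Corollary~\ref{cor:dense} matches their bound for networks with rendezvous.

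Our proof builds on several earlier ideas. The scheduler extends the \PSPACE-hardness proofs of~\cite{ARSZ25,AACMT18}, in which all processes that represent the same object agree on its value. Repeating a computation until its errors have died out is familiar from broadcast protocols~\cite{EFM99} and lossy counter machines~\cite{Mayr03}.

Balaji et al.~\cite{BKNPS19} proved \EXPTIME-hardness of finite-horizon Markov decision processes, another long and narrow problem, by storing a tape in numbers with exponentially many bits. Their reduction uses exact maximization, which is not a primitive of RB-systems, and we do not use their result.

The geometric idea behind our register is that exponentially many bit strings can be mapped to the vertices of one convex polygon by a short, sparse linear system. This occurs in the Goldfarb cube (see~\cite{GHOT13}) and in the sawtooth approximation of the square function~\cite{Yar17,BHH20}. Lemma~\ref{lem:decoding} is a version of this phenomenon that rendezvous can implement, and we prove it from scratch.

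\section{Definitions and Preliminaries}\label{sec:defs}

We use the models of~\cite{ARSZ25}.

\subsection{RB-systems}

An \emph{RB-template} $P$ is a finite transition system with a set of initial states, in which each state is labeled by a set of atomic propositions. Each edge is labeled either by the broadcast symbol $\brd$, or by one of the symbols $\mathsf a_1,\dots,\mathsf a_k$ of a \emph{rendezvous action} $\mathsf a$. Every state has an outgoing $\brd$-edge.

The \emph{RB-system} $P^n$ consists of processes $1,\dots,n$, each starting in some initial state. It has two kinds of transitions. In a \emph{rendezvous} on $\mathsf a$, some $k$ distinct processes take edges labeled $\mathsf a_1,\dots,\mathsf a_k$ respectively, and the others stay put. In a \emph{broadcast}, every process takes a $\brd$-edge. A \emph{run} is a finite or infinite sequence of transitions from an initial configuration. Broadcasts cut a run into \emph{rounds}: round $t\ge 0$ is the part that is preceded by exactly $t$ broadcasts.

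The edges taken by process $1$ in a run form a path of $P$. The sequence of state labels along such a path, for any $n$, is an \emph{execution} of $P$. All our constructions have $k=2$.

\subsection{Discrete Timed Networks}

A \emph{TN-template} has finitely many \emph{locations}, labeled by atomic propositions, finitely many \emph{clocks}, and rendezvous edges only. Each edge has a set of clocks that it resets, and a \emph{guard}, which is a Boolean combination of \emph{clock predicates} $x=c$ and $x>c$ with $c\in\mathbb N$.

The semantics is that of an RB-template with infinitely many states. A state is a location together with a valuation of the clocks in $\mathbb N$, and initially all clocks are $0$. An edge can be taken when its guard holds. The broadcast, here called a \emph{tick}, adds one to every clock. A state is labeled by the propositions of its location and by those predicates, from a finite set that is part of the template, which it satisfies.

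\subsection{Parameterized Model-Checking Problem}

A \emph{safety} specification is a nondeterministic finite word automaton (NFW), or a formula of linear temporal logic over finite traces (LTLf). A \emph{liveness} specification is a nondeterministic B\"uchi automaton (NBW), or an LTL formula. Atoms that a specification does not mention are ignored. We write $\mathsf F$ for ``eventually'' and $\mathsf G$ for ``always''.

The \emph{PMCP} asks, for a template and a safety (resp.\ liveness) specification, whether all finite (resp.\ infinite) executions of the template satisfy the specification. Its \emph{program complexity} is its complexity for a fixed specification. We use the following results.

\begin{theorem}[{\cite[Sections 3--7]{ARSZ25}}]\label{thm:known}
\leavevmode
\begin{enumerate}
\item For RB-systems, the PMCP is \PSPACE-complete for safety and in \EXPTIME{} for liveness.
\item Let $\kappa$ be the largest constant of a TN-template. Truncating all clock values at $\kappa+1$ yields a finite RB-template with the same executions.
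\end{enumerate}
\end{theorem}

\subsection*{Results}

Our first result closes the gap for RB-systems.

\begin{theorem}\label{thm:rb}
The PMCP of RB-systems for liveness specifications is \EXPTIME-complete, and so is its program complexity. Hardness holds for the specification $\ev\goal$, pairwise rendezvous, and templates with exactly one broadcast edge leaving each state.
\end{theorem}

Our second result classifies timed networks. The first entry of its safety column is from~\cite{ARSZ25}.

\begin{theorem}\label{thm:tn}
The PMCP of discrete-timed networks is complete for the following classes.
\begin{center}
\begin{tabular}{ll|ll}
clocks & constants & safety & liveness\\ \hline
any fixed number $\ge 1$ & unary & \PSPACE & \EXPTIME\\
any fixed number $\ge 1$ & binary & \EXPSPACE & \TWOEXP\\
part of the input & unary or binary & \EXPSPACE & \TWOEXP
\end{tabular}
\end{center}
Hardness holds for pairwise rendezvous and the fixed specifications $\alw\neg\bad$ and $\ev(\goal\vee x>1)$. In the last row it holds with the constants $0$ and $1$ only.
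\end{theorem}

Throughout, Turing machines are deterministic and have one tape, with cells $1,2,\dots$. Until they halt, they move the head at every step, and never to the left of cell $1$. Inputs are non-empty.

\section{Scheduling without a Controller}\label{sec:scheduler}

In this section we build templates in which a prescribed signal is available in each round, and no other signal is. We describe them in a notation that can later be translated both to RB-templates and to TN-templates.

\subsection{Templates with slow states}

\begin{definition}[Delay template]
A \emph{delay template} $H$ has a finite set $S$ of labeled states, each declared \emph{fast} or \emph{slow}, a set of initial states, a function $\nxt:S\to S$, and a set of \emph{rules} $(s_1,s_2)\to(s_1',s_2')$.

Given $K\ge1$, let $\dur(s)=1$ if $s$ is fast and $\dur(s)=K$ if $s$ is slow. The RB-template $H[K]$ is defined as follows.
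\begin{itemize}
\item Its states are the pairs $(s,j)$ with $0\le j<\dur(s)$, labeled like $s$. We call $j$ the \emph{age}. The initial states are the pairs $(s,0)$ with $s$ initial.
\item The broadcast edge from $(s,j)$ leads to $(s,j+1)$ if $j+1<\dur(s)$, and to $(\nxt(s),0)$ otherwise.
\item Each rule $(s_1,s_2)\to(s_1',s_2')$ has its own action $\mathsf a$, with an $\mathsf a_i$-edge from $(s_i,j)$ to $(s_i',0)$ for $i=1,2$ and every age $j$.
\end{itemize}
For a fast state $s$ we write $s$ in place of $(s,0)$.
\end{definition}

Note that $H[K]$ can be built in time polynomial in $|H|$ and $K$.

\subsection{Delay lines}

A \emph{delay line} is a finite transducer whose output returns to it as input $K$ steps later.

\begin{definition}[Delay line]
A delay line $Z$ consists of a finite set $C$ of control states with an initial state $c_0$, a finite alphabet $\Delta$ with an initial letter $a_\circ$, a function $g:C\times\Delta\to C\times\Delta$, and a function $\out$ from $C\times\Delta$ to a finite set of \emph{signals}. For $K\ge1$, its \emph{$K$-computation} is given by $a_0=\dots=a_{K-1}=a_\circ$ and
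\[
(c_{t+1},a_{t+K})=g(c_t,a_t),\qquad \sigma_t=\out(c_t,a_t)\qquad(t\ge0).
\]
\end{definition}

We turn $Z$ into a delay template $H_Z$. Its fast states are $\sink$, $\ctl(c)$, $\sig(c,\sigma)$ and $\cell(a)$, for all $c\in C$, $a\in\Delta$ and signals $\sigma$. Its slow states are $\fresh$ and $\wait(a)$, for $a\in\Delta$. The initial states are $\ctl(c_0)$ and $\fresh$. Whenever $g(c,a)=(c',b)$ and $\out(c,a)=\sigma$, there are the rules
\begin{align*}
(\ctl(c),\cell(a))&\to(\sig(c',\sigma),\wait(b)),\\
(\ctl(c),\fresh)&\to(\sig(c',\sigma),\wait(b))\qquad\text{if }a=a_\circ.
\end{align*}
Finally, $\nxt(\sig(c,\sigma))=\ctl(c)$ and $\nxt(\wait(a))=\cell(a)$. All other states have $\nxt(s)=\sink$.

\begin{lemma}[Scheduler]\label{lem:scheduler}
Let $\sigma_0\sigma_1\cdots$ be the signals of the $K$-computation of $Z$.
\begin{enumerate}
\item In every run of $H_Z[K]^n$, if a state $\sig(c,\sigma)$ is occupied in round $t$, then $\sigma=\sigma_t$.
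\item The system $H_Z[K]^{K+1}$ has an infinite run in which every round $t$ consists of one rendezvous, after which $\sig(c_{t+1},\sigma_t)$ is occupied.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we claim that during round $t$ only the following states can be occupied:
\begin{itemize}
\item $\sink$, $\ctl(c_t)$ and $\sig(c_{t+1},\sigma_t)$;
\item $(\fresh,t)$ if $t<K$, and $\cell(a_t)$ if $t\ge K$;
\item $(\wait(a_{t-j+K}),j)$ for $0\le j\le\min(t,K-1)$.
\end{itemize}
This holds initially. A rendezvous among these states applies $g$ to $(c_t,a_t)$, since $a_t=a_\circ$ for $t<K$. It therefore produces $\sig(c_{t+1},\sigma_t)$ and $(\wait(a_{t+K}),0)$, which are on the list. A broadcast maps the list for $t$ into the list for $t+1$. In particular, it maps $(\wait(a_{t+1}),K-1)$ to $\cell(a_{t+1})$, and $(\fresh,K-1)$ to $\sink$.

For (2), start one process in $\ctl(c_0)$, and $K$ processes, numbered $0,\dots,K-1$, in $\fresh$. In round $t$ the first process meets number $t\bmod K$. If $t<K$, that process is still in $\fresh$. Otherwise it entered $\wait(a_t)$ in round $t-K$, and is now in $\cell(a_t)$.
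\end{proof}

The liveness reduction uses one fixed delay line, which counts. For $m\ge1$ let
\[
N_m=(m+1)2^m-1,\qquad M_m=3^m,
\]
and for $N,M\ge1$ let
\[
\Pi_{N,M}=(\step^N\,\turn)^{M-1}\,\step^N\,\restart .
\]

\begin{lemma}[Counting]\label{lem:counter}
There is a delay line $Z_{\mathrm{cnt}}$ such that, for every $m\ge1$, its $(m+1)$-computation has the signal sequence $\restart\cdot(\Pi_{N_m,M_m})^\omega$.
\end{lemma}

\begin{proof}
We run a binary and a ternary counter side by side. Let $C=\{c_0\}\cup\{0,1\}^2$, $\Delta=\{\#\}\cup(\{0,1\}\times\{0,1,2\})$ and $a_\circ=(0,0)$. If $c=c_0$ or $a=\#$, let $g(c,a)=((1,1),\#)$. Otherwise let
\[
g((\alpha,\beta),(u,v))=\Big(\big(\lfloor\tfrac{u+\alpha}2\rfloor,\lfloor\tfrac{v+\beta}3\rfloor\big),\ \big((u+\alpha)\bmod2,\ (v+\beta)\bmod3\big)\Big).
\]
The signal $\out(c,a)$ is $\restart$ if $c=c_0$ or $(c,a)=((1,1),\#)$. It is $\turn$ if $(c,a)=((1,0),\#)$, and $\step$ in all other cases.

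Put $K=m+1$. By induction on $j\ge0$, we have $c_{jK+1}=(1,1)$ and $a_{(j+1)K}=\#$, and the letters $a_{jK+1},\dots,a_{jK+m}$ spell $j\bmod 2^m$ in binary and $j\bmod3^m$ in ternary, least significant digit first. Indeed, reading these letters with initial carries $(1,1)$ increments both numbers.

The final carries $c_{(j+1)K}=(\alpha,\beta)$ satisfy $\alpha=1$ iff $2^m\mid j+1$, and $\beta=1$ iff $3^m\mid j+1$. So $\sigma_t$ is $\restart$ at the multiples of $K2^m3^m$, is $\turn$ at the other multiples of $K2^m=N_m+1$, and is $\step$ elsewhere.
\end{proof}

\section{Storing a Tape in a Population}\label{sec:tape}

This section contains the main argument. We first study a single register, and then use two registers to simulate a machine. We write $\mathbf 1_z$ for the point mass at $z$. For a letter $a$ of an alphabet $\Gamma$, we also view $\mathbf 1_a$ as a unit vector in $\mathbb R^\Gamma$.

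\subsection{Registers}

Fix a finite alphabet $\Gamma$ with a blank letter $\square$. A \emph{register value} is a pair $x=(x_1,x_2)\in\Gamma^2$, and $o=(\square,\square)$ is the \emph{empty} value. Let $\Omega=\{0,1,2,3\}^2$. For $b\in\Gamma$ and $\omega\in\Omega$, define
\[
W_{b,\omega}(x)=(x_1',x_2'),\qquad\text{where }x_i'=
\begin{cases}x_i&\text{if }\omega_i=0,\\ b&\text{otherwise.}\end{cases}
\]
Given a distribution $\nu$ on $\Gamma\times\Gamma^2$, let $W(\nu)$ be the distribution of $W_{B,\omega}(X)$, where $(B,X)$ has distribution $\nu$, and $\omega$ is uniform on $\Omega$ and independent of $(B,X)$. The letter $B$ is allowed to be correlated with $X$.

The \emph{code} $\mu_w$ of a word $w\in\Gamma^*$ is the distribution on $\Gamma^2$ defined by
\[
\mu_\varepsilon=\mathbf 1_o,\qquad \mu_{wb}=W(\mathbf 1_b\otimes\mu_w).
\]
Since $\omega_1$ and $\omega_2$ are independent, induction gives
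\begin{equation}\label{eq:product}
\mu_w=p_w\otimes p_w,\qquad\text{where}\quad p_\varepsilon=\mathbf 1_\square,\quad p_{wb}=\tfrac14p_w+\tfrac34\mathbf 1_b .
\end{equation}
We note three consequences. First, $\mu_{\square^N}=\mu_\varepsilon$. Second, $16^{|w|}\mu_w$ is integer-valued. Third, distinct words of the same length have distinct codes: $b$ is the only letter to which $p_{wb}$ gives probability above $1/2$, and $p_w=4p_{wb}-3\cdot\mathbf 1_b$.

The next lemma says that the code of $w$ can be produced in $|w|$ steps in only one way, even if the letters may be random and may depend on the register.

\begin{lemma}[Unique decoding]\label{lem:decoding}
Let $w=w_1\cdots w_N$. Let $\eta_0,\dots,\eta_N$ be distributions on $\Gamma^2$ with $\eta_0=\mu_\varepsilon$ and $\eta_N=\mu_w$. Suppose that, for $1\le j\le N$, the distribution $\nu_j$ on $\Gamma\times\Gamma^2$ has second marginal $\eta_{j-1}$ and satisfies $W(\nu_j)=\eta_j$. Then the first marginal of $\nu_j$ is $\mathbf 1_{w_j}$ for every $j$.
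\end{lemma}

\begin{proof}
For random vectors $U,V$ in $\mathbb R^\Gamma$, consider the bilinear form
\[
\Cov(U,V)=\E\langle U,V\rangle-\langle\E U,\E V\rangle
=\tfrac12\,\E\langle U-\tilde U,V-\tilde V\rangle,
\]
where $(\tilde U,\tilde V)$ is an independent copy of $(U,V)$. If $(X_1,X_2)$ has distribution $\eta$, let $\Phi(\eta)=\Cov(\mathbf 1_{X_1},\mathbf 1_{X_2})$. By \eqref{eq:product}, $\Phi$ vanishes on every code.

Fix $j$. Let $(B,X)$ and $(\tilde B,\tilde X)$ be independent with distribution $\nu_j$, and put
\[
v_j=\Pr[B\ne\tilde B]=\Cov(\mathbf 1_B,\mathbf 1_B).
\]
The inner product $\langle\mathbf 1_{X_i}-\mathbf 1_{\tilde X_i},\mathbf 1_B-\mathbf 1_{\tilde B}\rangle$ is $0$ when $B=\tilde B$, and is always at least $-2$. Hence
\begin{equation}\label{eq:cross}
\Cov(\mathbf 1_{X_i},\mathbf 1_B)\ge-v_j\qquad(i=1,2).
\end{equation}
Let $X'=W_{B,\omega}(X)$. Conditioned on $(B,X)$, the letters $X_1'$ and $X_2'$ are independent, and $\mathbf 1_{X_i'}$ has mean $\frac14(\mathbf 1_{X_i}+3\cdot\mathbf 1_B)$. Using bilinearity and \eqref{eq:cross},
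\begin{align*}
16\,\Phi(\eta_j)&=\Cov(\mathbf 1_{X_1}+3\cdot\mathbf 1_B,\ \mathbf 1_{X_2}+3\cdot\mathbf 1_B)\\
&\ge\Phi(\eta_{j-1})-3v_j-3v_j+9v_j\\
&=\Phi(\eta_{j-1})+3v_j .
\end{align*}
Multiply by $16^{j-1}$ and sum over $j$. This gives
\[
0=16^N\Phi(\eta_N)-\Phi(\eta_0)\ \ge\ 3\sum_{j=1}^N16^{j-1}v_j .
\]
So every $v_j$ is $0$, which means that the first marginal of $\nu_j$ is a point mass $\mathbf 1_{b_j}$. Then $\nu_j=\mathbf 1_{b_j}\otimes\eta_{j-1}$, and therefore $\eta_N=\mu_{b_1\cdots b_N}$. Words of the same length with the same code are equal, so $b_1\cdots b_N=w$.
\end{proof}

\subsection{Sweeping machines}

A register gives back its letters last-in first-out, which suggests the following machine model.

\begin{definition}[Sweeping machine]
A sweeping machine $A$ has a finite set $Q$ of states, an initial state $q_0$, a set $F\subseteq Q$, an alphabet $\Gamma\ni\square$, and functions $\delta:Q\times\Gamma\to Q\times\Gamma$ and $\tau:Q\to Q$. For $w=w_1\cdots w_N$, define $\sweep(q,w)=(q^N,b_1\cdots b_N)$, where
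\[
q^0=q,\qquad (q^i,b_i)=\delta(q^{i-1},w_{N+1-i})\quad(1\le i\le N).
\]
The \emph{computation on $N$ cells} is given by $(q_1,w^1)=\sweep(q_0,\square^N)$ and $(q_{j+1},w^{j+1})=\sweep(\tau(q_j),w^j)$. We say that $A$ \emph{$(N,M)$-accepts} if $q_M\in F$.
\end{definition}

\begin{lemma}\label{lem:sweeping}
Given a Turing machine $\TM$ and an input $z$, one can build in polynomial time a sweeping machine $A$ with the following property. If $\TM$ halts on $z$ within $L\ge|z|$ steps, and $m$ satisfies $2^m\ge2L$, then $A$ $(N_m,M_m)$-accepts iff $\TM$ accepts $z$.
\end{lemma}

\begin{proof}
Each sweep reads the letters in the reverse of the order in which they were written. So we may picture a tape that is traversed alternately rightwards and leftwards. A letter of $A$ is a letter of $\TM$, with or without a head mark. A state of $A$ records the state of $\TM$ and the current direction, which $\tau$ flips.

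In its first sweep, $A$ uses $|z|$ further states to write $z$ and mark the first cell. Afterwards it copies what it reads, with one exception. Suppose that it reads the marked letter, that $\TM$ has not halted, and that the next move of $\TM$ is in the current direction. Then $A$ writes the new letter unmarked, updates the state of $\TM$, and adds a mark to the next letter it copies. Let $F$ consist of the states that record acceptance by $\TM$.

The machine $\TM$ stays within $L+1\le N_m$ cells. Until it halts, any two consecutive sweeps after the first simulate at least one of its steps. Since $M_m\ge2^m+1\ge2L+1$, the simulation is complete after $M_m$ sweeps.
\end{proof}

\subsection{Reactions}

Fix a sweeping machine $A$. A \emph{data state} is a triple $(q,x,y)\in D=Q\times\Gamma^2\times\Gamma^2$. We call $x$ the \emph{input register} and $y$ the \emph{output register}. Let $\iota=(q_0,o,o)$.

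A \emph{reaction} is a list of moves $d_1\mapsto d_1',\dots,d_\ell\mapsto d_\ell'$ between data states, to be made together by $\ell$ distinct processes. Each reaction belongs to a signal:
\begin{itemize}
\item[$\step$:] for all $q\in Q$, $a\in\Gamma$ and $x,y\in\Gamma^2$, with $\delta(q,a)=(q',b)$, there is a reaction with \emph{parameters} $(q,a,x,y)$, consisting of the sixteen moves
\[
(q,\,W_{a,\omega}(x),\,y)\ \mapsto\ (q',\,x,\,W_{b,\omega}(y))\qquad(\omega\in\Omega);
\]
\item[$\turn$:] for all $q\in Q$ and $y\in\Gamma^2$, there is a reaction with the single move $(q,o,y)\mapsto(\tau(q),y,o)$;
\item[$\restart$:] for all $q\in F$ and $y\in\Gamma^2$, there is a reaction with the single move $(q,o,y)\mapsto\iota$.
\end{itemize}
Thus a $\step$ reaction undoes the writing of $a$ on the input register, and writes $b$ on the output register. The number of reactions is polynomial in the size of $A$.

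A \emph{population} is a non-empty finite multiset $f$ over $D$, and its \emph{distribution} is $f/|f|$. We write $f\Rightarrow_\sigma f'$ if \emph{all} of $f$ can be partitioned into groups, each being the multiset of left-hand sides of a $\sigma$-reaction, such that the right-hand sides add up to $f'$. A population \emph{performs} a word of signals if it starts a corresponding chain of such steps. Finally, we abbreviate
\[
[q,u,v]=\mathbf 1_q\otimes\mu_u\otimes\mu_v .
\]

\begin{lemma}[Sweep]\label{lem:sweep}
Let $|w|=N\ge1$ and $\sweep(q,w)=(q',w')$.
\begin{enumerate}
\item Suppose that $f_0\Rightarrow_\step\cdots\Rightarrow_\step f_N$, that $f_0$ has distribution $[q,w,\varepsilon]$, and that all input registers in $f_N$ are empty. Then $f_N$ has distribution $[q',\varepsilon,w']$.
\item The population $16^N[q,w,\varepsilon]$ can perform $\step^N$ and end in $16^N[q',\varepsilon,w']$.
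\end{enumerate}
\end{lemma}

\begin{proof}
Let $q^i$ and $b_i$ be as in the definition of $\sweep(q,w)$.

(1) Choose uniformly at random one of the groups in the step from $f_{i-1}$ to $f_i$. Let $(R_i,A_i,X_i,Y_i)$ be the parameters of its reaction, and let $(R_i',B_i)=\delta(R_i,A_i)$. All groups have sixteen members. Hence choosing in addition an independent uniform $\omega\in\Omega$ selects a uniformly random member of the population. It follows that
\begin{equation}\label{eq:laws}
\begin{aligned}
(R_i,\,W_{A_i,\omega}(X_i),\,Y_i)&\quad\text{has the distribution of }f_{i-1},\\
(R_i',\,X_i,\,W_{B_i,\omega}(Y_i))&\quad\text{has the distribution of }f_i .
\end{aligned}
\end{equation}

Let $\xi_i$ be the distribution of the input register in $f_i$, and let $\theta_i$ be the distribution of $(A_i,X_i)$. By \eqref{eq:laws}, $\theta_i$ has second marginal $\xi_i$, and $W(\theta_i)=\xi_{i-1}$. By assumption, $\xi_N=\mu_\varepsilon$ and $\xi_0=\mu_w$. So Lemma~\ref{lem:decoding} applies with time reversed, that is, with $\eta_j=\xi_{N-j}$ and $\nu_j=\theta_{N+1-j}$. It shows that $A_i=w_{N+1-i}$ in every group.

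We now show by induction on $i$ that all members of $f_i$ have control state $q^i$, and that the output register in $f_i$ has distribution $\mu_{b_1\cdots b_i}$. This holds for $i=0$. If it holds for $i-1$, then $R_i=q^{i-1}$, and hence $(R_i',B_i)=(q^i,b_i)$, in every group. Moreover, $Y_i$ has distribution $\mu_{b_1\cdots b_{i-1}}$. The second line of \eqref{eq:laws} gives the claim for $i$.

In $f_N$ both the control state and the input register are constant. Its distribution is therefore $[q',\varepsilon,w']$.

(2) Suppose that $|u|+|v|=N-1$ and $\delta(s,a)=(s',b)$. For all $x,y\in\Gamma^2$, take $16^{N-1}\mu_u(x)\mu_v(y)$ copies of the reaction with parameters $(s,a,x,y)$. These multiplicities are integers. The left-hand sides add up to $16^N[s,ua,v]$, and the right-hand sides to $16^N[s',u,vb]$. Applying this $N$ times proves the claim.
\end{proof}

\begin{proposition}\label{prop:population}
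Let $N,M\ge1$.
\begin{enumerate}
\item If a population all of whose members are in $\iota$ performs $\Pi_{N,M}$, then $A$ $(N,M)$-accepts.
\item If $A$ $(N,M)$-accepts, then the population of $16^N$ copies of $\iota$ can perform $\Pi_{N,M}$ and return to itself.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(q_j,w^j)_{j\ge1}$ be the computation of $A$ on $N$ cells. In both parts the initial distribution is $[q_0,\square^N,\varepsilon]$, because $\mu_{\square^N}=\mu_\varepsilon$. Also, $\turn$ changes the distribution $[q_j,\varepsilon,w^j]$ into $[\tau(q_j),w^j,\varepsilon]$.

For (1), every block $\step^N$ is followed by $\turn$ or $\restart$, and both require all input registers to be empty. By Lemma~\ref{lem:sweep}(1) and induction, the distribution after the $j$th block is $[q_j,\varepsilon,w^j]$. The final $\restart$ then requires $q_M\in F$.

For (2), Lemma~\ref{lem:sweep}(2) and induction lead to $16^N[q_M,\varepsilon,w^M]$. Since $q_M\in F$, a $\restart$ sends every member to $\iota$.
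\end{proof}

\section{Hardness of PMCP for Specifications over Infinite Executions}\label{sec:liveness}

We now combine the scheduler with the reactions, and break each reaction into pairwise rendezvous.

\head{Intuition}
One member of a group acts as its leader. It checks the signal of the round with the scheduler, and then collects the other members one at a time. At the next broadcast, a process survives only if it has finished its part of a reaction.

\begin{definition}[The template $H_A$]
Given a sweeping machine $A$, extend $H_{Z_{\mathrm{cnt}}}$ by the following fast states:
\begin{itemize}
\item a \emph{ready} state $d$ and a \emph{finished} state $\overline d$, for every $d\in D$;
\item states $\langle\rho,1\rangle,\dots,\langle\rho,\ell-1\rangle$, for every reaction $\rho=(d_1\mapsto d_1',\dots,d_\ell\mapsto d_\ell')$. We use $\langle\rho,\ell\rangle$ as another name for $\overline{d_1'}$.
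\end{itemize}
For every such reaction $\rho$, belonging to the signal $\sigma$, add the rules
\begin{align}
(d_1,\ \sig(c,\sigma))&\to(\langle\rho,1\rangle,\ \sig(c,\sigma))&&(c\in C),\label{eq:lead}\\
(\langle\rho,j-1\rangle,\ d_j)&\to(\langle\rho,j\rangle,\ \overline{d_j'})&&(2\le j\le\ell).\label{eq:join}
\end{align}
Let $\nxt(\overline d)=d$, and let $\nxt(s)=\sink$ for all other new states $s$. Make $\overline\iota$ an additional initial state. The atom $\goal$ holds exactly in the states of $H_{Z_{\mathrm{cnt}}}$, including $\sink$.
\end{definition}

The template $H_A$ can be built in time polynomial in the size of $A$. The new rules do not change the state of any scheduler process, and the only scheduler state that the other processes can enter is $\sink$. So Lemma~\ref{lem:scheduler}(1) remains true for $H_A[K]$.

\begin{remark}\label{rem:finite-rounds}
Every rule takes a process out of a ready state or out of a state $\ctl(c)$, and no rule leads into such a state. Hence a round of $H_A[K]^n$ has at most $n$ rendezvous, and every infinite run has infinitely many broadcasts.
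\end{remark}

\begin{proposition}\label{prop:main}
For every $m\ge1$, the template $H_A[m+1]$ has an infinite execution that violates $\ev\goal$ iff $A$ $(N_m,M_m)$-accepts.
\end{proposition}

\begin{proof}
Write $K=m+1$, $N=N_m$ and $\Pi=\Pi_{N_m,M_m}$. By Lemma~\ref{lem:counter}, the signals of the scheduler are $\sigma_0\sigma_1\cdots=\restart\cdot\Pi^\omega$.

For the `if' direction, start $16^N$ processes, including process $1$, in $\overline\iota$. Let $K+1$ further processes follow the run of Lemma~\ref{lem:scheduler}(2). The former do nothing in round $0$, and begin round $1$ in $\iota$. By Proposition~\ref{prop:population}(2), their population can perform $\Pi^\omega$.

In each round $t\ge1$, let the scheduler make its rendezvous first, so that $\sig(c_{t+1},\sigma_t)$ is occupied. Then carry out the groups of the $t$th step of $\Pi^\omega$ one after another, using \eqref{eq:lead} and \eqref{eq:join}. All $16^N$ processes are now finished, and the broadcast makes them ready again. Thus process $1$ moves infinitely often and never satisfies $\goal$.

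For the `only if' direction, take an infinite run in which process $1$ never satisfies $\goal$. By Remark~\ref{rem:finite-rounds}, it has infinitely many rounds. Call a process \emph{alive} while it does not satisfy $\goal$. No edge leads from a state with $\goal$ to a state without it. So the finite set of alive processes can only shrink, and from the start of some round $t_0\ge1$ it equals a fixed set $J$. This set contains process $1$.

Let $t\ge t_0$. Every process of $J$ survives the broadcasts before and after round $t$. It is therefore ready at the start of the round and finished at its end. Let $f_t$ be the population formed by $J$ at the start of round $t$. We claim that $f_t\Rightarrow_{\sigma_t}f_{t+1}$.

Each process of $J$ leaves its ready state exactly once in the round. It does so either by \eqref{eq:lead}, as the leader of some reaction $\rho$, or by \eqref{eq:join}, as a partner of exactly one leader. In the first case $\rho$ belongs to $\sigma_t$, by Lemma~\ref{lem:scheduler}(1). A leader must end the round finished, so it passes through all of $\langle\rho,1\rangle,\dots,\langle\rho,\ell\rangle$. It thus has exactly one partner for each $j=2,\dots,\ell$, and that partner moves from $d_j$ to $\overline{d_j'}$. Finished processes take part in no rule. Hence the leaders with their partners partition $J$ into groups that carry out $\sigma_t$-reactions, which proves the claim.

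Now choose $t\ge t_0$ with $\sigma_t=\restart$. All members of $f_{t+1}$ are in $\iota$, and $f_{t+1}$ performs $\Pi$. By Proposition~\ref{prop:population}(1), $A$ $(N_m,M_m)$-accepts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rb}]
The upper bound is Theorem~\ref{thm:known}(1). For hardness, take a language in \EXPTIME{}. It is decided by a Turing machine $\TM$ that halts within $2^{p(|z|)}$ steps on input $z$, for some polynomial $p$ with $p(n)\ge n$.

Given $z$, let $A$ be the machine of Lemma~\ref{lem:sweeping}, and let $m=p(|z|)+1$. The RB-template $H_A[m+1]$ can be built in polynomial time and has the form required in the theorem. By Proposition~\ref{prop:main}, all its infinite executions satisfy $\ev\goal$ iff $\TM$ rejects $z$. Since \EXPTIME{} is closed under complement, the PMCP is \EXPTIME-hard. The specification is also expressed by a fixed two-state NBW.
\end{proof}

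\section{Hardness of PMCP for Discrete Timed Networks}\label{sec:timed}

The template $H_A$ does not depend on $K$. To gain a further exponential, it is therefore enough to describe a delay of $K$ ticks succinctly. This can be done with one clock and a binary constant, or with about $\log K$ clocks.

\subsection{Implementing delays with clocks}

\begin{lemma}\label{lem:clocks}
Let $H$ be a delay template and let $K=2^r$, with $r\ge1$. One can build, in time polynomial in $|H|$ and $r$,
\begin{itemize}
\item a TN-template $U_1$ with one clock $x$ and binary constants not exceeding $K$, and
\item a TN-template $U_2$ with clocks $x,y_0,\dots,y_{r-1}$ and constants $0$ and $1$,
\end{itemize}
such that the following hold for $U\in\{U_1,U_2\}$.
\begin{enumerate}
\item $U$ satisfies $\alw\neg\bad$ on all finite executions iff $H[K]$ does.
\item Suppose that all slow states satisfy $\goal$, and that every infinite run over $H[K]$ has infinitely many broadcasts. Then $U$ satisfies $\ev(\goal\vee x>1)$ on all infinite executions iff $H[K]$ satisfies $\ev\goal$ on all infinite executions.
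\end{enumerate}
\end{lemma}

\begin{proof}
In both templates the states of $H$ are locations, with the same labels and the same initial states. Each rule $(s_1,s_2)\to(s_1',s_2')$ has its own action, with two \emph{rule edges} $s_i\to s_i'$ that reset all clocks.

There are also \emph{update edges}, which a process should be able to take on its own. To keep $k=2$, we label them all $\mathsf u_1$, and give every location a self-loop labeled $\mathsf u_2$, with no guard and no reset. These loops change neither locations nor clocks. They are available whenever there are at least two processes, which we may assume, since adding a process removes no execution.

\head{The template $U_1$}
A rule edge leaving $s$ has the guard $x=0$ if $s$ is fast, and $x<K$ if $s$ is slow. For each $s$ there is an update edge $s\to\nxt(s)$ that has the guard $x=\dur(s)$ and resets $x$. A process in $s$ is \emph{settled} if $x<\dur(s)$, and it then \emph{represents} the state $(s,x)$ of $H[K]$.

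\head{The template $U_2$}
All rule edges have the guard $x=0$, and all update edges require $x=1$. A process is \emph{settled} if it is in a state $s$ of $H$ and $x=0$. It then \emph{represents} $(s,j)$, where the $i$th binary digit of $K-1-j$ is $1$ iff $y_i=0$. In particular, resetting all clocks gives age $0$.

For fast $s$ there is an update edge $s\to\nxt(s)$ that resets all clocks. For slow $s$ the update edges subtract one from $K-1-j$, digit by digit. They use new locations $(s,i,\beta)$, labeled like $s$, where $0\le i\le r$ and $\beta\in\{0,1\}$ is the borrow:
\begin{itemize}
\item There is an edge $s\to(s,0,1)$.
\item For $i<r$ and $\gamma\in\{0,1\}$, there is an edge $(s,i,\beta)\to(s,i+1,\beta\wedge\neg\gamma)$. It requires $y_i=1$ if $\gamma=1$, and $y_i>1$ if $\gamma=0$. It resets $y_i$ iff $\gamma\ne\beta$.
\item There are edges $(s,r,0)\to s$ and $(s,r,1)\to\nxt(s)$, both resetting $x$.
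\end{itemize}
After one tick, the old $i$th digit is $1$ iff $y_i=1$, so $\gamma$ is that digit. The clock $y_i$ ends with value $0$ iff the new digit is $1$. The final borrow is $1$ iff $j=K-1$, and in that case all the clocks $y_i$ have been reset.

\head{Comparing the runs}
Both templates have the following properties.
\begin{enumerate}
\item[(a)] Only settled processes can take rule edges, and these edges act on the represented states as in $H[K]$. Settled processes cannot take update edges.
\item[(b)] After a tick, a process that was settled has a unique sequence of update edges after which it is settled again. The sequence may be empty and has length at most $r+2$. At its end, the process represents the broadcast successor of the state it represented before.
\item[(c)] If another tick occurs before this sequence is complete, the process becomes \emph{late}. From then on it satisfies $x>1$ and takes no rule edge or update edge.
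\end{enumerate}

A run over $H[K]$ yields a run over $U$: replace each broadcast by a tick, followed by the updates of all processes. Process $1$ sees the same labels of $H$ in both runs, up to repetition. While it is in fast states, it has $x\le1$.

Conversely, a run over $U$ yields a run over $H[K]$: keep the ticks and the applications of rules, and delete the updates. Indeed, by (a) and (b), each process that is not late is, in the new run, in the state that it represents once its pending updates are complete. By (c), late processes take part in no further rule, and they simply follow the broadcast edges in the new run. Every label of $H$ that process $1$ sees in the run over $U$, it also sees in the new run. These two translations prove (1).

For (2), suppose that an infinite execution of $H[K]$ avoids $\goal$. Then process $1$ uses only fast states, and the first translation gives an infinite execution of $U$ that avoids both $\goal$ and $x>1$.

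Conversely, take an infinite run over $U$ in which process $1$ avoids $\goal$ and $x>1$. Each round has finitely many updates, by (b). It also has finitely many applications of rules, by the second translation and our assumption on $H[K]$. So there are infinitely many ticks. By (c), process $1$ is never late. It therefore completes all its updates, and visits every state of $H$ that it visits in the translated run. That run gives an infinite execution of $H[K]$ that avoids $\goal$.
\end{proof}

\subsection{Specifications over finite executions}

For safety, the scheduler alone is enough, because a delay line of length $K$ can hold a tape with $K-1$ cells.

\begin{lemma}\label{lem:space}
Given a Turing machine $\TM$ and an input $z$, one can build in polynomial time a delay line $Z$, with a signal $\acc$, that has the following property. If $K>|z|$ and $\TM$ uses only the cells $1,\dots,K-1$ on input $z$, then $\acc$ occurs in the $K$-computation of $Z$ iff $\TM$ accepts $z$.
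\end{lemma}

\begin{proof}
Let $\Delta$ consist of the tape letters of $\TM$, and the pairs of a state and a tape letter. Let $a_\circ$ be the blank $\square$. Let $\phi:\Delta^3\to\Delta$ be the usual local rule, which gives the next content of a cell from the contents of that cell and its two neighbors. It leaves halted configurations unchanged.

Write $z=z_1\cdots z_n$, and let $s_0$ be the initial state of $\TM$. The control of $Z$ stores $\min(t,n+2)$ and the last two letters read. At times $t=0,\dots,n+1$ it writes
\[
\square,\ \square,\ (s_0,z_1),\ z_2,\ \dots,\ z_n .
\]
At every later time it writes $a_{t+K}=\phi(a_{t-2},a_{t-1},a_t)$. It signals $\acc$ exactly when it reads a letter that contains the accepting state.

Cut $a_0a_1\cdots$ into rows of length $K+1$, with positions $0,\dots,K$. Row $0$ is blank, and row $1$ is the initial configuration of $\TM$. For $i\ge n+1$ we have $a_{i+K+1}=\phi(a_{i-1},a_i,a_{i+1})$, so every later row arises from the preceding one by the local rule. The head never visits positions $0$ and $K$. These positions therefore stay blank, and the wrap-around between rows has no effect. By induction, row $j+1$ is the configuration of $\TM$ after $j$ steps.
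\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tn}]
\emph{Upper bounds.} Consider a TN-template with $h$ clocks and largest constant $\kappa$. The RB-template of Theorem~\ref{thm:known}(2) has $(\kappa+2)^h$ states for each location, and can be built in time polynomial in this number and the size of the input. The number is polynomial in the first row of the table, and at most exponential in the other rows. Now apply Theorem~\ref{thm:known}(1).

\emph{Liveness lower bounds.} Let $\TM$ halt within $2^{2^{p(|z|)}}$ steps on input $z$, where $p$ is a polynomial with $p(n)\ge n$. Given $z$, let $A$ be as in Lemma~\ref{lem:sweeping}, and put
\[
r=p(|z|)+1,\qquad K=2^r,\qquad m=K-1 .
\]
Then $m\ge2^{p(|z|)}+1$. By Lemma~\ref{lem:sweeping} and Proposition~\ref{prop:main}, $H_A[K]$ satisfies $\ev\goal$ iff $\TM$ rejects $z$.

The slow states of $H_A$ belong to the scheduler, and so satisfy $\goal$. Together with Remark~\ref{rem:finite-rounds}, this shows that Lemma~\ref{lem:clocks}(2) applies. The templates $U_1$ and $U_2$ are built in polynomial time, and give \TWOEXP-hardness in the second and third rows respectively.

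If $\TM$ halts within $2^{p(|z|)}$ steps, take instead the least power of two $K\ge p(|z|)+2$, and $m=K-1$. Then $U_1$ has polynomial size even with unary constants. This gives \EXPTIME-hardness in the first row.

\emph{Safety lower bounds.} Let $\TM$ decide its language using at most $2^{p(|z|)}$ cells, and put $K=2^{p(|z|)+1}$. Take $Z$ from Lemma~\ref{lem:space}, and let $\bad$ hold exactly in the states $\sig(c,\acc)$ of $H_Z$. By both parts of Lemma~\ref{lem:scheduler}, $H_Z[K]$ violates $\alw\neg\bad$ iff $\TM$ accepts $z$. Lemma~\ref{lem:clocks}(1) gives \EXPSPACE-hardness in the second and third rows. The same argument with polynomial $K$ recovers \PSPACE-hardness in the first row.
\end{proof}

\begin{remark}\label{rem:clocks}
Section~4 of~\cite{ARSZ25} states that, for unary constants, the PMCP of timed networks reduces in polynomial time to that of RB-systems, with no restriction on the number of clocks. The truncated template, however, has $(\kappa+2)^h$ states for each location. No other reduction can avoid a super-polynomial cost, by Theorems~\ref{thm:known}(1) and~\ref{thm:tn} and the fact that $\PSPACE\ne\EXPSPACE$. The statement is correct for each fixed $h$. The results of~\cite{ARSZ25} on RB-systems are not affected.
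\end{remark}

Our safety reduction does not depend on time being discrete. In \emph{dense time}, clocks are real-valued and may all advance together by any non-negative amount.

\begin{corollary}\label{cor:dense}
For dense-time networks with pairwise rendezvous and no controller, it is \EXPSPACE-hard to decide whether a location labeled $\bad$ is reachable in a system of some size. This holds for one clock with binary constants, and for arbitrarily many clocks with constants $0$ and $1$.
\end{corollary}

\begin{proof}
Consider the templates $U_1$ and $U_2$ built from $H_Z$. Every rule of $H_Z$ involves a fast state. So every rendezvous, including every update, has a participant whose guard requires $x$ to equal an integer. If all earlier rendezvous took place at integer times, then all clocks have the same fractional part as the global time. Hence the next rendezvous also takes place at an integer time. By induction, the same locations are reachable in dense time as in discrete time.
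\end{proof}

\section{Conclusion}

We have shown that the \EXPTIME{} upper bound of~\cite{ARSZ25} for liveness of RB-systems is tight, already for the specification that every process eventually reaches a goal. For discrete-timed networks without a controller, we have determined the complexity of safety and liveness for fixed and unbounded numbers of clocks, and for unary and binary constants.

The reduction does not need a unique process of any kind. Agreement on the letters of the tape is forced by the requirement that no process be lost, through a second-moment inequality. For dense time our results concern safety only. We do not know whether liveness of dense-time networks without a controller is decidable.

\begin{thebibliography}{AACMT18}

\bibitem[AACMT18]{AACMT18}
P.~A. Abdulla, M.~F. Atig, R.~Ciobanu, R.~Mayr, and P.~Totzke.
Universal safety for timed Petri nets is PSPACE-complete.
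In \emph{CONCUR 2018}, LIPIcs 118, article 6. arXiv:1806.08170.

\bibitem[ADM04]{ADM04}
P.~A. Abdulla, J.~Deneux, and P.~Mahata.
Multi-clock timed networks.
In \emph{LICS 2004}.

\bibitem[AJKS25]{AJKS25}
\'E.~Andr\'e, S.~Jacobs, S.~L. Karra, and O.~Sankur.
Parameterized verification of timed networks with clock invariants.
In \emph{FSTTCS 2025}, LIPIcs 360, article 8. arXiv:2408.05190.

\bibitem[ARSZ25]{ARSZ25}
B.~Aminof, S.~Rubin, F.~Spegni, and F.~Zuleger.
Parameterized model-checking of discrete-timed networks and symmetric-broadcast systems.
\emph{Logical Methods in Computer Science}, 21(2), article 27, 2025. arXiv:2310.02466.

\bibitem[ARZS15]{ARZS15}
B.~Aminof, S.~Rubin, F.~Zuleger, and F.~Spegni.
Liveness of parameterized timed networks.
In \emph{ICALP 2015}. arXiv:1609.04176.

\bibitem[BHH20]{BHH20}
B.~Beach, R.~Hildebrand, and J.~Huchette.
Compact mixed-integer programming relaxations in quadratic optimization.
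arXiv:2011.08823, 2020.

\bibitem[BKNPS19]{BKNPS19}
N.~Balaji, S.~Kiefer, P.~Novotn\'y, G.~A. P\'erez, and M.~Shirmohammadi.
On the complexity of value iteration.
In \emph{ICALP 2019}, LIPIcs 132. arXiv:1807.04920.

\bibitem[EFM99]{EFM99}
J.~Esparza, A.~Finkel, and R.~Mayr.
On the verification of broadcast protocols.
In \emph{LICS 1999}.

\bibitem[GHOT13]{GHOT13}
B.~G\"artner, C.~Helbling, Y.~Ota, and T.~Takahashi.
Large shadows from sparse inequalities.
arXiv:1308.2495, 2013.

\bibitem[GS92]{GS92}
S.~M. German and A.~P. Sistla.
Reasoning about systems with many processes.
\emph{Journal of the ACM}, 39(3):675--735, 1992.

\bibitem[May03]{Mayr03}
R.~Mayr.
Undecidable problems in unreliable computations.
\emph{Theoretical Computer Science}, 297:337--354, 2003.

\bibitem[Yar17]{Yar17}
D.~Yarotsky.
Error bounds for approximations with deep ReLU networks.
\emph{Neural Networks}, 94:103--114, 2017.

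\end{thebibliography}

\end{document}
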